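\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\zt}{\mathsf{Z}_2}
\newcommand{\er}{\mathsf{ER}^2}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\tto}{\mathsf{TT}}
\newcommand{\mtt}{\mathsf{MTT}^2}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\HJ}{HJ}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

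\begin{document}

\title{Coloring the rationals versus coloring trees in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Erd\H{o}s and Rado, a $2$-coloring of the pairs of rationals with no infinite $0$-homogeneous set has a $1$-homogeneous set of order type~$\eta$. Frittaion and Patey showed that this theorem does not computably reduce to Ramsey's theorem for pairs, and asked how it compares with the tree theorem for pairs. We prove that the two statements are incomparable over~$\rca$, and even over~$\wkl$. Moreover, the Erd\H{o}s-Rado theorem fails in an $\omega$-model of weak K\"onig's lemma and of Milliken's theorem for strong subtrees of height two of the binary tree, with any number of colors.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare the logical strength of two extensions of Ramsey's theorem for pairs. We work in reverse mathematics, with base theory $\rca$ (see Simpson~\cite{Sim}). The first extension is the partition relation $\eta\to(\aleph_0,\eta)^2$ of Erd\H{o}s and Rado~\cite{ER}, where $\eta$ denotes the order type of~$\Qb$. The second is the tree theorem of Chubb, Hirst and McNicholl~\cite{CHM}.
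\begin{itemize}
\item[$\er$] Every $f\colon[\Qb]^2\to2$ has an infinite $0$-homogeneous set or a $1$-homogeneous set of order type~$\eta$.
\item[$\tto^2_k$] Every $k$-coloring of the pairs of comparable binary strings has a homogeneous set isomorphic to $2^{<\omega}$ under the prefix order.
\end{itemize}
We write $\rt^2$ and $\tto^2$ for Ramsey's theorem and the tree theorem for pairs with an arbitrary finite number of colors.

Frittaion and Patey~\cite{FP} placed $\er$ between $\rt^2_2$ and $\aca$. Their main theorem is that $\er$ is not computably reducible to~$\rt^2$. Dzhafarov and Patey~\cite[Section~5]{DP} turned this into a separation of $\er$ from $\rt^2_2$ over~$\wkl$. The tree theorem has a parallel history: $\tto^2_2$ is strictly stronger than $\rt^2_2$ by Patey~\cite{Pat}, and strictly weaker than $\aca$ by~\cite{DP}. Chong and his coauthors showed that $\er$ does not imply $\aca$ either; see the monograph of Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey~\cite[Chapter~1 and Section~5.5]{ACDMP}.

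Frittaion and Patey~\cite[Section~5]{FP} asked for the relation between $\er$ and $\tto^2_2$ over~$\rca$. The lower bounds of~\cite{FP,DP} cannot settle this, because they exploit a feature common to both statements. It is suggested in~\cite{DP} that $\er$ might be the weaker one, since it imposes structure on only one color. We show that $\er$ does not even follow from the next case of Milliken's tree theorem~\cite{Mil}.
\begin{itemize}
\item[$\mtt$] Every finite coloring of the strong subtrees of height two of $2^{<\omega}$ is constant within some infinite strong subtree.
\end{itemize}

\begin{theorem}\label{thm:main}
There is an $\omega$-model of $\wkl+\mtt$, hence of $\tto^2$, in which some computable instance of $\er$ has no solution.
\end{theorem}

Thus the single application of $\rt^2$ in the theorem of Frittaion and Patey can be replaced by any number of applications of $\mtt$ and weak K\"onig's lemma. We also refute the converse implication.

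\begin{theorem}\label{thm:converse}
The theory $\wkl+\er$, extended with all true $\Pi^1_1$ sentences, does not prove~$\tto^2_2$.
\end{theorem}

Together, these theorems answer the question: $\er$ and $\tto^2_2$ are incomparable over~$\rca$. The model for Theorem~\ref{thm:converse} is nonstandard, and we do not know whether an $\omega$-model exists.

The proof of Theorem~\ref{thm:main} rests on the fact that $\er$ produces small c.e.\ traces for $\Delta^0_2$ functions. In Section~\ref{sect:tame} we derive from it a weakness property which $\er$ does not preserve. Sections~\ref{sect:comb} and~\ref{sect:main} show that $\mtt$ preserves this property. Section~\ref{sect:converse}, which can be read independently, proves Theorem~\ref{thm:converse}.

\subsection{Definitions and notation}

\emph{Strings}. We write $\sigma\preceq\tau$ if $\sigma$ is a prefix of~$\tau$, and $\sigma\wedge\tau$ for their longest common prefix, or \emph{meet}. Two sets of strings \emph{agree below $\ell$} if they have the same elements of length less than~$\ell$.

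\emph{Strong trees}. A \emph{strong tree of height $h\leq\omega$} is the range of a map $S\colon2^{<h}\to2^{<\omega}$ such that $S(\rho i)\succeq S(\rho)i$ and $|S(\rho)|$ depends only on~$|\rho|$. We use the same letter for the map and its range. The height is $\omega$ unless otherwise stated. \emph{Level $n$} of $S$ is the image of the strings of length~$n$, and the \emph{lengths} of $S$ are those of its elements. The strong trees contained in $S$ are exactly the images $S(G)$ of strong trees~$G$. Given an infinite set $L$ of lengths of~$S$, one can compute from $S\oplus L$ a strong tree in $S$ whose set of lengths is~$L$.

A strong tree of height two is determined by its two leaves. We therefore view an instance of $\mtt$ as a coloring of \emph{level pairs}, that is, pairs of distinct strings of equal length. To solve an instance $f$ of $\tto^2$, give a level pair $\{\tau_0,\tau_1\}$, with $\tau_0$ on the left, the color $f(\tau_0\wedge\tau_1,\tau_0)$. If $S$ is homogeneous for this coloring, then the strings $S(0a_10a_2\dots0a_n)$ form a solution to~$f$.

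\emph{Cuts}. For a set $G$ of strings, let $G|\ell=\{\tau\uh\ell:\tau\in G,\ |\tau|\geq\ell\}$. For a set $P$ of strings of equal length, $\stem(P)$ is the set of meets of distinct elements of~$P$. If $G$ is a strong tree, we call $G|\ell$ its \emph{cut} at~$\ell$. In that case $\stem(G|\ell)=G\cap2^{<\ell}$, and the nodes of $G$ extending a given element of $G|\ell$ form a strong tree.

\emph{Scott sets}. A \emph{Scott set} is a Turing ideal containing a path through each of its infinite binary trees.

\smallskip
We use two known partition theorems. The first is the multidimensional Hales-Jewett theorem~\cite{HJ} over the alphabet~$\{0,1\}^q$, read one coordinate at a time.

\begin{theorem}\label{thm:hj}
There is a computable function $\HJ$ with the following property. For every $n\geq\HJ(q,c,a)$ and every $c$-coloring of the $q$-tuples of strings of length~$n$, there are $q$ strong trees of height $a+1$ with the same lengths, the largest being~$n$, such that the product of their last levels is monochromatic.
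\end{theorem}

The second says that the Halpern-L\"auchli theorem is computably true.

\begin{theorem}[{\cite[Chapter~3]{ACDMP}}]\label{thm:hl}
Let $T_1,\dots,T_q$ be strong trees with the same lengths, and let $c$ be a finite coloring of the tuples in $\prod_iT_i$ whose entries have equal length. Then $c\oplus T_1\oplus\dots\oplus T_q$ computes strong trees $T_i'\subseteq T_i$ with the same lengths such that $c$ is constant on the tuples of this kind in $\prod_iT_i'$.
\end{theorem}

\section{The Erd\H{o}s-Rado theorem and $\Delta^0_2$ functions}\label{sect:tame}

We begin by defining the property that separates $\er$ from~$\mtt$. Let $\zt$ denote full second-order arithmetic. What matters about this theory is that it is sound, computably axiomatized, and able to prove the lemmas of Section~\ref{sect:comb}.

\begin{definition}[Bounding formula]
A \emph{bounding formula} is a $\Pi^0_1$ formula $\theta(X,n,v)$, with no other free variables, such that $\zt\vdash\forall X\,\forall n\,\exists v\,\theta(X,n,v)$. We write $\theta^{\leq}(X,n,v)$ for $(\exists u\leq v)\,\theta(X,n,u)$.
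\end{definition}

We identify formulas that are provably equivalent. In particular, by compactness, the assertion that a $\Pi^0_1$ class of sets is nonempty counts as~$\Pi^0_1$. Fix a computable list $\theta_0,\theta_1,\dots$ of the bounding formulas, and let
\[
g(n)=1+\min\{v:\theta_n(\emptyset,n,v)\}.
\]
The function $g$ is total by soundness, and it is $\emptyset'$-computable.

\begin{definition}[Tameness]
A set $Z$ is \emph{tame} if for every bounding formula $\theta$ there are $n$ and $v<g(n)$ such that $\theta(Z,n,v)$ holds.
\end{definition}

\begin{lemma}\label{lem:down}
The empty set is tame, and every set computable from a tame set is tame.
\end{lemma}
\begin{proof}
The first claim holds by the definition of~$g$. Let $Y=\Phi^Z$ with $Z$ tame, and let $\theta(X,n,v)$ be a bounding formula, in normal form $\forall s\,R(X\uh s,n,v)$. Let $\theta^*(X,n,v)$ say that $R(\sigma,n,v)$ holds for every binary string $\sigma$ such that $\Phi^X(i)\downarrow=\sigma(i)$ for all $i<|\sigma|$. For any~$X$, these strings are initial segments of a single set, so $\theta^*$ is a bounding formula. Since $\theta^*(Z,n,v)$ is equivalent to $\theta(Y,n,v)$, the claim follows.
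\end{proof}

The next coloring is a relative of Jockusch's coding of the halting set by triples~\cite{Joc}, and of its adaptation to Devlin's theorem in~\cite[Chapter~5]{ACDMP}.

\begin{lemma}\label{lem:instance}
There is a computable instance of $\er$ with no tame solution.
\end{lemma}
\begin{proof}
Identify $\Qb$ with $2^{<\omega}$, ordered so that each $\sigma$ lies after the extensions of $\sigma0$ and before those of~$\sigma1$. The extensions of any string then form a convex set. Let $g(n,s)$ be a primitive recursive function with $\lim_sg(n,s)=g(n)$. Define
\[
f(x,y)=0\quad\text{if and only if}\quad g(n,|x|)=g(n,|y|)\text{ for all }n\leq|x\wedge y|.
\]
Suppose that $H$ has order type $\eta$, and fix $z\in H$. There are arbitrarily long $x,y\in H$ with $x<_\Qb z<_\Qb y$. By convexity $x\wedge y\preceq z$, so $f(x,y)=0$ once $x$ and $y$ are long enough. Hence $H$ is not $1$-homogeneous.

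Now let $H$ be infinite and $0$-homogeneous. Let $\theta(X,n,v)$ say that for each string $\rho$ of length~$n$, every shortest extension $x$ of $\rho$ in $X$ satisfies $g(n,|x|)\leq v$. This is a bounding formula, as it asks $v$ to bound at most $2^n$ numbers. For each~$n$, some $\rho$ of length $n$ has infinitely many extensions $x$ in~$H$. By homogeneity they all give the same value $g(n,|x|)$, which must be~$g(n)$. So $\theta(H,n,v)$ implies $v\geq g(n)$, and $H$ is not tame.
\end{proof}

\begin{lemma}\label{lem:scott}
Every tame set belongs to a Scott set whose members are all tame.
\end{lemma}
\begin{proof}
By iteration and Lemma~\ref{lem:down}, it is enough to show that if $Z$ is tame, then every infinite binary tree $T\leq_TZ$ has a path $G$ with $G\oplus Z$ tame. Given a bounding formula $\theta$, let $\theta^*(T\oplus Z,n,v)$ say that either $T$ has no node of length~$v$, or some path $G$ through $T$ satisfies $\theta(G\oplus Z,n,v)$. Here an arbitrary set of strings is read as the largest tree it contains. Then $\theta^*$ is a bounding formula. By tameness there are $n$, $v<g(n)$ and an infinite $Z$-computable subtree of $T$ all of whose paths $G$ satisfy $\theta(G\oplus Z,n,v)$. Do this for each bounding formula in turn, and take a common path through the resulting trees.
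\end{proof}

\section{Two compactness lemmas on strong trees}\label{sect:comb}

To preserve tameness in a forcing construction, we must bound a witness for $\theta$ before looking at the coloring. This section provides such bounds. A \emph{cover} is an increasing sequence $(\Fcal_v)_{v\in\omega}$ of closed subsets of Cantor space whose union is the whole space. Points of Cantor space will be sets of nodes. The proofs below use only Theorem~\ref{thm:hj}, the compactness of Cantor space, and definable recursions on finite objects. They are therefore proofs in~$\zt$.

\subsection{Colorings of pairs}

Fix a number of colors $K$ and an integer~$k$. Let $H(\ell,a)\geq a$ be a computable function bounding $\HJ(q,K^{4^\ell},a)$ for all $q\leq2^\ell$. Define
\[
\ell_0=k,\qquad H_j=H(\ell_j,\cdot),\qquad N_j=\sum_{d\leq j}2^{2^{\ell_d}},\qquad \ell_{j+1}=\ell_j+H_j^{N_j+1}(1),
\]
where the exponent on $H_j$ denotes iteration. \emph{Block $j$} is the interval $[\ell_j,\ell_{j+1})$. For a strong tree~$X$, let $\lev_j(X)$ be the number of its lengths in block~$j$.

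\begin{definition}[Sparse tree]
Among the strong trees $X\supseteq2^{<k}$, let $\Xcal$ be the class of those with $\lev_j(X)\geq1$ for all~$j$, and call \emph{sparse} those with $\lev_j(X)\leq1$ for all~$j$. A \emph{cut of index $d$} is a set $G|\ell_d$ with $G$ sparse. For such a cut~$P$, let $X[P]$ be the class of sparse trees $G\subseteq X$ with $G|\ell_d=P$.
\end{definition}

The class $\Xcal$ is $\Pi^0_1$. For $X\in\Xcal$, we have $X[P]\neq\emptyset$ if and only if $P\subseteq X|\ell_d$, which can be read off $X$ below~$\ell_{d+1}$. If $\Fcal$ is a $\Pi^0_1$ class, then ``$X[P]\subseteq\Fcal$'' is a $\Pi^0_1$ condition on $X\in\Xcal$. Indeed, it fails exactly when there is a cut $P'$ of some index $e\geq d$ such that $P'|\ell_d=P$, $X[P']\neq\emptyset$, and no member of $\Fcal$ agrees with $\stem(P')$ below~$\ell_e$.

Let $c$ be a $K$-coloring of the pairs of strings of length~$\ell_d$. A cut $P$ of index $d$ is \emph{$c$-stable} if for each $\sigma$ with $|\sigma|\geq k$, all pairs from $P$ with meet $\sigma$ have the same color. The backward induction in the next lemma is familiar from~\cite{DP,ACDMP,LP}.

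\begin{lemma}\label{lem:thin}
Let $X\in\Xcal$, and let $a_j\geq1$ satisfy $\lev_j(X)\geq H_j(a_j)$ for all~$j$. For every $d$ and every $c$ as above, there is $Y\subseteq X$ in $\Xcal$ such that $\lev_j(Y)\geq a_j$ for all~$j$, and $G|\ell_d$ is $c$-stable for every sparse $G\subseteq Y$.
\end{lemma}
\begin{proof}
Put $Y_d=X$ and $c_d=c$. For $j=d-1,\dots,0$, we define $Y_j\subseteq Y_{j+1}$ and a $K$-coloring $c_j$ of the pairs from $Y_j|\ell_j$.

Let $\zeta\in Y_{j+1}|\ell_j$. The extensions of $\zeta$ in $Y_{j+1}$ with length in block~$j$, together with its extensions in $Y_{j+1}|\ell_{j+1}$, form a strong tree of height $\lev_j(X)+1$. Color each choice $(\xi_\zeta)_\zeta$ of one leaf per tree by the function $\{\zeta,\zeta'\}\mapsto c_{j+1}(\xi_\zeta,\xi_{\zeta'})$. There are at most $2^{\ell_j}$ trees and $K^{4^{\ell_j}}$ colors. Theorem~\ref{thm:hj} gives subtrees of height $a_j+1$ on whose leaves this coloring has a constant value~$c_j$. Let $Y_j$ consist of the nodes of $Y_{j+1}$ shorter than~$\ell_j$, the inner nodes of the chosen subtrees, and the nodes of $Y_{j+1}$ extending their leaves. Then $Y_j\in\Xcal$, $\lev_j(Y_j)=a_j$, and the lengths in the other blocks are unchanged.

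Let $Y=Y_0$, let $G\subseteq Y$ be sparse, and let $\sigma\in G$ have length in block $j<d$. Each $\sigma i$ has exactly one extension $\zeta_i$ in $G|\ell_{j+1}$. Every pair from $G|\ell_d$ with meet $\sigma$ therefore has $c$-color $c_{j+1}(\zeta_0,\zeta_1)$.
\end{proof}

\begin{lemma}\label{lem:pairs}
For every cover $(\Fcal_v)$ there is $v$ with the following property.
\begin{itemize}
\item[$(*)$] There is $X\in\Xcal$ such that for every $K$-coloring $c$ of the pairs of strings of length~$\ell_v$, some $c$-stable cut $P$ of index $v$ satisfies $\emptyset\neq X[P]\subseteq\Fcal_v$.
\end{itemize}
\end{lemma}
\begin{proof}
The idea is to let each cut of index $d$ thin the blocks $j\geq d$ at most once. A \emph{promise} is a partial function $p$ from cuts to~$\omega$. Let $m_j(p)\leq N_j$ be the number of cuts of index at most $j$ in $\dom p$. A tree $X\in\Xcal$ \emph{keeps} $p$ if
\[
\lev_j(X)\geq H_j^{N_j+1-m_j(p)}(1)\ \text{ for all }j,\qquad X[P]\subseteq\Fcal_{p(P)}\ \text{ for all }P\in\dom p.
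\]
A promise is \emph{feasible} if some tree keeps it. The empty promise is kept by~$2^{<\omega}$.

List the cuts as $P_0,P_1,\dots$ and define a promise $p$ by recursion. If some feasible promise extends the part of $p$ built so far and is defined at~$P_s$, let $p(P_s)$ be the least value that such a promise takes there. Otherwise leave $p(P_s)$ undefined. For each~$s$, some feasible promise has the same domain and values as $p$ on $\{P_0,\dots,P_s\}$. Each displayed condition is closed in $X$ and depends on $p$ at only finitely many cuts. By compactness, some $X$ keeps~$p$. By construction, no proper extension of $p$ is feasible.

Let $a_j=H_j^{N_j-m_j(p)}(1)$, and let $\Ycal$ be the compact class of all $Y\subseteq X$ in $\Xcal$ with $\lev_j(Y)\geq a_j$ for all~$j$. We claim that for every $Y\in\Ycal$ there is $P\in\dom p$ with $Y[P]\neq\emptyset$.

First, there are a cut $P$ and a number $u$ with $\emptyset\neq Y[P]\subseteq\Fcal_u$. Otherwise we could choose cuts $Q_0,Q_1,\dots$ of increasing index, each restricting to the previous one and with $Y[Q_u]\neq\emptyset$, such that no member of $\Fcal_u$ agrees with $\stem(Q_{u+1})$ below the length of~$Q_{u+1}$. The union of their stems would lie in no~$\Fcal_u$.

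Suppose that this cut $P$, of index $d$ say, is not in $\dom p$. Define $X'\subseteq X$ as follows. Keep the nodes shorter than~$\ell_d$. Above each $\xi\in Y|\ell_d$, keep the nodes of~$Y$. Above each other $\xi\in X|\ell_d$, keep a strong tree whose lengths are the lengths of $Y$ from $\ell_d$ on. Then $X'\in\Xcal$ and $X'[P]=Y[P]\subseteq\Fcal_u$. Moreover $\lev_j(X')=\lev_j(X)$ for $j<d$, and $\lev_j(X')\geq a_j$ for $j\geq d$. Hence $X'$ keeps $p\cup\{(P,u)\}$. This contradiction proves the claim.

Each condition $Y[P]\neq\emptyset$ is clopen in~$\Ycal$, so finitely many cuts in $\dom p$ suffice for the claim. Let $v$ bound their indices and their values under~$p$. Given~$c$, take $Y\in\Ycal$ from Lemma~\ref{lem:thin} with $d=v$, and take $G\in Y[P]$ for one of these finitely many~$P$. Then $P'=G|\ell_v$ is $c$-stable, and $G\in X[P']\subseteq X[P]\subseteq\Fcal_v$.
\end{proof}

\subsection{Colorings of singletons}

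Fix $r\geq1$ and let $\Omega=\{1,\dots,r\}\times2^{<\omega}$. A node $(j,\rho)$ has length~$|\rho|$, and $\Omega_v$ is the set of nodes of length~$v$. For nonempty $J\subseteq\{1,\dots,r\}$, a \emph{$J$-forest} is a set $\bigcup_{j\in J}\{j\}\times G_j$, where the $G_j$ are strong trees with the same lengths. Cuts and stems are taken componentwise. A \emph{$J$-cut} is a cut of a $J$-forest, at any length.

\begin{definition}[Scheme]
A \emph{scheme} is a finite family of pairs $(J_b,i_b)$, with $\emptyset\neq J_b\subseteq\{1,\dots,r\}$ and $i_b<2$, such that every map $\{1,\dots,r\}\to2$ has constant value $i_b$ on $J_b$ for some~$b$.
\end{definition}

Fix a scheme and, for each~$b$, a cover $(\Fcal_{b,v})_v$ of the space of subsets of~$\Omega$.

\begin{definition}[Safe cut, good coloring]
Let $B\colon\Omega\to2$, and let $P\subseteq\Omega_\ell$ be a $J_b$-cut. A \emph{$(B,b)$-extension} of $P$ is a $J_b$-cut $P'\subseteq\Omega_{\ell'}$, with $\ell'\geq\ell$, such that $P'|\ell=P$ and $B$ has value $i_b$ on $\stem(P')\smallsetminus\stem(P)$. The cut $P$ is \emph{$(B,b,v)$-safe} if for every such~$P'$, some member of $\Fcal_{b,v}$ agrees with $\stem(P')$ below~$\ell'$.

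The coloring $B$ is \emph{$v$-good} if for every $a\colon\Omega_v\to2$ there are $b$ and a $(B,b,v)$-safe cut $P\subseteq\Omega_v$ such that $B$ has value $i_b$ on $\stem(P)$ and $a$ has value $i_b$ on~$P$.
\end{definition}

Safety passes to $(B,b)$-extensions and to larger~$v$. If the covers are uniformly~$\Pi^0_1$, then safety and goodness are $\Pi^0_1$ conditions on~$B$.

\begin{lemma}\label{lem:singletons}
There is $u$ with the following property.
\begin{itemize}
\item[$(**)$] For every $A\colon\Omega\to2$ there are $v\leq u$ and a $v$-good coloring which coincides with $A$ on the nodes shorter than~$v$.
\end{itemize}
\end{lemma}
\begin{proof}
By compactness, it suffices to show that every $B$ is $v$-good for some~$v$. Suppose that for each $v$ a map $a_v$ shows that $B$ is not $v$-good. Extend $a_v$ to shorter nodes by padding them with zeros. Choose $a\colon\Omega\to2$ such that each finite part of $a$ is shared by infinitely many~$a_v$.

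For each $j$ there are a color $e(j)$ and a node $\zeta_j$ in component $j$ such that every extension of $\zeta_j$ has a further extension of $a$-color~$e(j)$. We may take the $\zeta_j$ of equal length. Choose $b$ such that $e$ has value $i_b$ on~$J_b$. The $J_b$-cut $P_0=\{\zeta_j:j\in J_b\}$ has empty stem.

Some $(B,b)$-extension $P$ of $P_0$ is $(B,b,s)$-safe for some~$s$. Otherwise we could choose $P_{s+1}$ witnessing that $P_s$ is not $(B,b,s)$-safe, and the union of the stems would lie in no~$\Fcal_{b,s}$. Extend each $\xi\in P$ to a node $\xi'$ with $a(\xi')=i_b$. Take $v\geq s$ larger than their lengths such that $a_v$ coincides with $a$ on these nodes, and pad them with zeros to length~$v$. The result is a $(B,b,v)$-safe cut on which $a_v$ has value~$i_b$. Its stem is $\stem(P)$, on which $B$ has value~$i_b$. This contradicts the choice of~$a_v$.
\end{proof}

For uniformly $\Pi^0_1$ covers, both $(*)$ and $(**)$ are $\Pi^0_1$ statements. The first says that a $\Pi^0_1$ class is nonempty. The second is a finite positive combination of such statements, since only the restriction of $A$ to the nodes shorter than $u$ matters.

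\section{$\mtt$ does not imply $\er$}\label{sect:main}

We now prove Theorem~\ref{thm:main}. As in~\cite{DP,ACDMP}, we first make the coloring stable, and then solve the resulting non-effective coloring of singletons. Both steps use the following notion of forcing.

Fix a tame set~$Z$ and, by Lemma~\ref{lem:scott}, a Scott set $\Scal\ni Z$ of tame sets. A \emph{condition} is a pair $(k,S)$ where $S\in\Scal$ is a strong tree. Its \emph{stem} is the union of the first $k$ levels of~$S$. Its \emph{reservoirs} are the $2^k$ strong trees formed by the nodes of $S$ extending a given node of level~$k$. Let $[k,S]$ be the class of strong trees $G\subseteq S$ with the same first $k$ levels as~$S$. A condition $(k',S')$ \emph{extends} $(k,S)$ if $k'\geq k$ and $S'\in[k,S]$. The condition $(k,S)$ \emph{meets} a bounding formula $\theta$ if there are $n$ and $v<g(n)$ such that $\theta^\leq(G\oplus Z,n,v)$ holds for all $G\in[k,S]$.

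\begin{lemma}\label{lem:generic}
If every bounding formula is met in a descending sequence of conditions, then the union $G$ of the stems is a strong tree and $G\oplus Z$ is tame.
\end{lemma}
\begin{proof}
For each~$m$, consider the bounding formula saying that the $m$ least lengths of~$G$, or all of them if there are fewer, are at most~$v$. A condition $(k,S)$ meeting it has $k\geq m$, because level $k$ of a member of $[k,S]$ can be arbitrarily high. So $G$ has infinite height and belongs to every $[k,S]$ in the sequence.
\end{proof}

We shall need $S(G)$ to make sense for arbitrary sets $S$ and~$G$. To this end, we read $S$ as a set of pairs and put
\[
S(G)=\{\tau:(\exists\rho\in G)\ |\rho|\leq|\tau|\text{ and }(\rho,\tau)\in S\}.
\]
This is a total computable operation. It gives the image of $G$ when $S$ is the graph of the map defining a strong tree.

A coloring $f$ of level pairs is \emph{stable} on a strong tree $G$ if for each $\sigma\in G$, all sufficiently long level pairs from $G$ with meet $\sigma$ have the same color.

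\begin{theorem}\label{thm:stable}
Let $Z$ be tame and let $f\leq_TZ$ be a $K$-coloring of level pairs. Then $f$ is stable on some strong tree $G$ such that $G\oplus Z$ is tame.
\end{theorem}
\begin{proof}
Call $(k,S)$ \emph{stable} if for each $\sigma$ in the stem, $f$ is constant on the level pairs from $S$ which have meet $\sigma$ and lie outside the stem. The condition $(0,2^{<\omega})$ is stable. By Lemma~\ref{lem:generic}, it suffices to extend a stable condition $(k,S)$ to a stable condition meeting a given bounding formula~$\theta$.

Provably in $\zt$, for all sets $S,Z$ and all~$n$, the classes
\[
\Fcal_v=\{G:\theta^\leq(S(G)\oplus Z,n,v)\}
\]
form a cover. Let $\theta^*(S\oplus Z,n,v)$ be the statement $(*)$ for this cover and the fixed numbers $K$ and~$k$. By Lemma~\ref{lem:pairs}, $\theta^*$ is a bounding formula. Since our $S\oplus Z$ is tame, $(*)$ holds for some $n$ and some $v<g(n)$. Its witnesses form a $\Pi^0_1$ class relative to $S\oplus Z$, so there is a witness $X\in\Scal$.

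For $\xi\in X|\ell_v$, let $X_\xi$ be the set of nodes of $X$ extending~$\xi$. Color each tuple $(\tau_\xi)_\xi\in\prod_\xi X_\xi$ of nodes of equal length by the function $\{\xi,\xi'\}\mapsto f(S(\tau_\xi),S(\tau_{\xi'}))$. By Theorem~\ref{thm:hl}, there are strong trees $X'_\xi\subseteq X_\xi$ in~$\Scal$, with the same lengths, on which this coloring has a constant value~$c$. We may thin them to have at most one length in each block. Extend $c$ arbitrarily to all pairs of strings of length~$\ell_v$, and let $P$ be the cut given by~$(*)$. Put
\[
T=\stem(P)\cup\bigcup_{\xi\in P}X'_\xi,
\]
and let $k'\geq k$ be the number of levels of $T$ below~$\ell_v$. Then $[k',T]\subseteq X[P]\subseteq\Fcal_v$. Hence $(k',S(T))$ extends $(k,S)$ and meets~$\theta$. It is stable at the nodes of the old stem by hypothesis, and at the new ones because $P$ is $c$-stable.
\end{proof}

In the next theorem, no effectiveness is assumed of the coloring.

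\begin{theorem}\label{thm:pigeon}
Let $Z$ be tame and let $A$ be a finite coloring of~$2^{<\omega}$. Then $A$ is constant on some strong tree $G$ such that $G\oplus Z$ is tame.
\end{theorem}
\begin{proof}
It is enough to treat two colors, since we can then eliminate colors one at a time. An \emph{$i$-condition} is a condition whose stem has color~$i$. It is \emph{bad} if there is a bounding formula that no $i$-condition extending it meets. If for some $i$ and some strong tree $S\in\Scal$ no $i$-condition $(k,S')$ with $S'\subseteq S$ is bad, we conclude by Lemma~\ref{lem:generic}. So assume that every strong tree in $\Scal$ contains bad conditions of both colors. We derive a contradiction.

A bad condition stays bad when its reservoirs are replaced by strong subtrees in $\Scal$ with common lengths. Take a bad $0$-condition, with reservoirs $S_1,\dots,S_q$. For $t=1,\dots,q$ in turn, choose a bad $1$-condition inside~$S_t$; if $t>1$, first thin $S_t$ to the lengths of the reservoirs of the previous $1$-condition. Then thin the reservoirs of all these $1$-conditions to the lengths of the reservoirs of the last one, and list them as $W_1,\dots,W_r$.

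We now have a finite family of bad conditions: the $q$ conditions of color~$1$, and the $0$-conditions obtained by replacing each $S_t$ with one of the $W_j$ inside it. Index the family by~$b$. Say that condition $b$ has color~$i_b$, stem~$E_b$ and reservoirs $(W_j)_{j\in J_b}$, and that $\theta_b$ witnesses its badness. The pairs $(J_b,i_b)$ form a scheme. Indeed, under any $2$-coloring of the~$W_j$, either all those inside some $S_t$ have color~$1$, or each $S_t$ contains one of color~$0$.

Let $W\colon\Omega\to2^{<\omega}$ be the map $(j,\rho)\mapsto W_j(\rho)$, and consider the covers
\[
\Fcal_{b,v}=\{G\subseteq\Omega:\theta_b^\leq((E_b\cup W(G))\oplus Z,n,v)\}.
\]
Let $\theta^*(W\oplus Z,n,u)$ be the statement $(**)$ for these covers. By Lemma~\ref{lem:singletons} it is a bounding formula, so it holds for some $n$ and some $u<g(n)$. Applying it to $A\circ W$ and using that $\Scal$ is a Scott set, we get $v\leq u$ and a $v$-good $B\in\Scal$ which coincides with $A\circ W$ on the nodes shorter than~$v$.

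By Theorem~\ref{thm:hl}, there are strong trees $X_\xi\in\Scal$ above the nodes $\xi\in\Omega_v$, with the same lengths, such that $B$ has a constant value $a(\xi)$ on each~$X_\xi$. Let $b$ and $P$ be given by goodness for this map~$a$, and consider the $J_b$-forest $T=\stem(P)\cup\bigcup_{\xi\in P}X_\xi$. The strong tree $E_b\cup W(T)$, with stem $E_b\cup W(\stem(P))$, is an extension of condition~$b$. It is an $i_b$-condition, since $A\circ W$ and $B$ coincide on $\stem(P)$.

Every tree in the class of this condition has the form $E_b\cup W(G)$ for a $J_b$-forest $G\subseteq T$ with $G|v=P$. Since $B$ has value $i_b$ on~$T$, all later cuts of $G$ are $(B,b)$-extensions of~$P$. As $P$ is safe and $\Fcal_{b,v}$ is closed, $G\in\Fcal_{b,v}$. So the extension meets~$\theta_b$, contradicting badness.
\end{proof}

The first separation follows by putting the two steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
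Let $Z$ be tame and let $f\leq_TZ$ be an instance of~$\mtt$. By Theorem~\ref{thm:stable}, $f$ is stable on a strong tree $G$ with $G\oplus Z$ tame. Color each $\sigma\in G$ by the eventual color of the level pairs from $G$ with meet~$\sigma$. Theorem~\ref{thm:pigeon}, applied to the pullback of this coloring, gives a strong tree $G'\subseteq G$ on which it has a constant value~$i$, with $G'\oplus Z$ tame.

From $G'\oplus Z$ we compute a solution level by level, starting with the root of~$G'$. Given the last level $L$ built so far, search for nodes on a common level of~$G'$, one extending each of $\sigma0$ and $\sigma1$ for $\sigma\in L$, all of whose pairs have color~$i$. The meets of these pairs are among the finitely many nodes already chosen, so every high enough level works.

Thus $f$ has a solution whose join with $Z$ is tame. Starting from $\emptyset$ and using this fact and Lemma~\ref{lem:scott}, build tame sets $Z_0\leq_TZ_1\leq_T\cdots$ such that every instance of $\mtt$ or of weak K\"onig's lemma computable from some $Z_s$ has a solution computable from some~$Z_t$. The Turing ideal they generate satisfies $\wkl+\mtt$. Its members are tame by Lemma~\ref{lem:down}, so it contains no solution to the instance of Lemma~\ref{lem:instance}.
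\end{proof}

\section{$\er$ does not imply $\tto^2_2$}\label{sect:converse}

For Theorem~\ref{thm:converse}, we show that a solution to $\er$ can be built while handling only two requirements at a time. We express this through a general form of hyperimmunity. In this section the domain of $\Qb$ is~$\omega$.

\begin{definition}[Window family]
A \emph{window family} is a set $\Ical\subseteq\omega^2$ such that $(t,s)\in\Ical$ and $s'\leq s$ imply $(t,s')\in\Ical$. A set $Z$ \emph{preserves} $\Ical$ if for every total $h\leq_TZ$ there is $t$ with $(t,h(t))\in\Ical$.
\end{definition}

\begin{theorem}\label{thm:two}
Let $\Ical_0,\Ical_1,\dots$ be window families, and suppose that $Z$ preserves $\Ical_a\cap\Ical_b$ for all $a,b$. Then every instance $f\leq_TZ$ of $\er$ has a solution $G$ such that $G\oplus Z$ preserves every~$\Ical_a$.
\end{theorem}
\begin{proof}
By the hyperimmune-free basis theorem~\cite{JS}, there is a Scott set $\Scal\ni Z$ in which every function is bounded by a $Z$-computable one. All members of $\Scal$ preserve every $\Ical_a\cap\Ical_b$, so we may assume that $f$ has no solution in~$\Scal$. Requirement $(a,e)$ asks that $\Phi_e^{G\oplus Z}$ be partial, or that $(t,\Phi_e^{G\oplus Z}(t))\in\Ical_a$ for some~$t$.

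The \emph{gaps} of a finite set $F\subseteq\Qb$ are the $|F|+1$ open intervals into which it divides~$\Qb$. An \emph{$i$-condition} is now a pair $(F,X)$ of disjoint sets such that $F$ is finite and $i$-homogeneous, $X\in\Scal$, and $f(x,y)=i$ for all $x\in F$ and $y\in X$. For $i=0$ we require that $X$ have order type~$\eta$. For $i=1$ we require that $X$ meet each gap of $F$ in a set of order type~$\eta$. An $i$-condition $(F',X')$ \emph{extends} $(F,X)$ if $F\subseteq F'\subseteq F\cup X$ and $X'\subseteq X$. The $i$-condition $(F,X)$ \emph{forces} a requirement if the requirement holds for every $i$-homogeneous $G$ with $F\subseteq G\subseteq F\cup X$.

Every $0$-condition $(F,X)$ has an extension with a larger finite part. Otherwise, $\{y\in X:f(x,y)=0\}$ would be nowhere dense in $X$ for every $x\in X$. As in the proof of Erd\H{o}s and Rado, we could then pick in each interval of $X$ in turn a point joined in color $1$ to all earlier ones, and obtain a solution in~$\Scal$. Here and below, points are picked in increasing order as integers, so that the set they form is computable from the construction.

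If every $0$-condition can be extended to force any given requirement, we therefore get a suitable infinite $0$-homogeneous set. So fix a $0$-condition $(F,X)$ and a requirement $(a,e)$ that none of its extensions forces.

\begin{lemma}\label{lem:blue}
Let $(E,Y)$ be a $1$-condition with $Y\subseteq X$, and let $(b,e')$ be a requirement. There are an extension $(E',Y')$ and a number $t$ such that one of the following holds.
\begin{itemize}
\item[(i)] $\Phi_{e'}^{E'\oplus Z}(t)$ converges to some $s$ with $(t,s)\in\Ical_b$, and all elements of $Y'$ exceed the use.
\item[(ii)] $E'=E$, and $\Phi_{e'}^{(E\cup C)\oplus Z}(t)$ diverges for every finite $1$-homogeneous $C\subseteq Y'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ be the forest with one root for each gap of~$E$, in which every node of depth $d$ has $2^{n_d}+1$ children, where $n_d$ is the number of nodes of depth at most~$d$. Write $|u|$ for the depth of~$u$. Computably in~$Y$, assign to each node $u$ an open interval $J_u$ and a point $x_u\in Y\cap J_u$, as follows. The roots receive the gaps of~$E$. The children of $u$ receive pairwise disjoint intervals which omit $x_u$ and have their endpoints in $Y\cap J_u$. For $D\subseteq U$, let $x_D=\{x_u:u\in D\}$.

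A \emph{guess of depth $d\leq\omega$} is a pair $(T,\chi)$ of the following kind. The set $T$ is a downward closed subforest of $U$ of depth $d$ which contains all the roots, and in which every node of depth less than $d$ has exactly two children. The map $\chi$ assigns a color $\chi(u,w)<2$ to all $u,w\in T$ with $|u|\leq|w|$, and this color does not change when $w$ is replaced by a descendant. A node $w\in T$ is \emph{$i$-adjacent} to a finite set $D\subseteq T$ if $|u|\leq|w|$ and $\chi(u,w)=i$ for all $u\in D$. We call $D$ a \emph{$t$-witness} if one of the following holds.
\begin{itemize}
\item[(W0)] The set $x_D$ is $0$-homogeneous, some node is $0$-adjacent to~$D$, and $\Phi_e^{(F\cup x_D)\oplus Z}(t)$ converges.
\item[(W1)] The set $x_D$ is $1$-homogeneous, every gap of $E\cup x_D$ contains $J_w$ for some $w$ which is $1$-adjacent to~$D$, and $\Phi_{e'}^{(E\cup x_D)\oplus Z}(t)$ converges.
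\end{itemize}

Case I. For every~$t$, every infinite guess has a $t$-witness. By compactness, there are functions $d,h\in\Scal$ such that every guess of depth $d(t)$ has a $t$-witness whose computation has value at most~$h(t)$. Choose $t$ with $(t,h(t))\in\Ical_a\cap\Ical_b$.

We read a guess of depth $d(t)$ from~$f$. Let $w\in U$ have depth~$d(t)$. A finite partition of $Y\cap J_w$ has a somewhere dense part. So there is $Y_w\subseteq Y\cap J_w$ in~$\Scal$, of order type~$\eta$, such that for every $u$ with $|u|\leq d(t)$ we have $x_u\notin Y_w$ and $f(x_u,\cdot)$ has a constant value $\chi(u,w)$ on~$Y_w$. Now work towards the roots. By the choice of the branching, each node $w$ of smaller depth has two children $w',w''$ with $\chi(u,w')=\chi(u,w'')$ whenever $|u|\leq|w|$. Select them, and let $\chi(u,w)$ be the common value. The nodes reached from the roots through selected children form a guess.

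Let $D$ be a $t$-witness for this guess with value at most~$h(t)$. Passing to descendants, we may take the adjacent nodes to have depth~$d(t)$. If (W0) holds with adjacent node~$w$, then $(F\cup x_D,Y_w)$ is an extension of $(F,X)$. Once the elements below the use are removed from~$Y_w$, it forces $(a,e)$, which is impossible. So (W1) holds. Let $E'=E\cup x_D$, choose one adjacent node $w$ for each gap of~$E'$, and let $Y'$ be the union of the corresponding~$Y_w$, without the elements up to the use. This gives~(i).

Case II. For some~$t$, some infinite guess has no $t$-witness. Such guesses form a computably bounded $\Pi^0_1$ class relative to $Y\oplus Z$, so there is one, $(T,\chi)$, in~$\Scal$. From now on all nodes are in~$T$. For a path $p$ through~$T$, let $R_p$ be the set of $u$ such that $\chi(u,w)=0$ for all deep enough $w$ on~$p$.

We claim that if $p\in\Scal$, then $R_p$ is nowhere dense in~$T$. Suppose instead that $R_p$ is dense above some node. This node has three descendants with pairwise disjoint intervals. Pick $u\in R_p$ above the middle one, and repeat the procedure above the left and right ones. The points $x_u$ so chosen form a set $X'\subseteq X$ in $\Scal$ of order type~$\eta$. Every finite subset of $R_p$ has a $0$-adjacent node on~$p$. Since (W0) never holds, $(F,X')$ forces $\Phi_e^{G\oplus Z}(t)$ to diverge. This contradicts the choice of $(F,X)$ and proves the claim.

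We now build in $\Scal$ a sequence of finite sets $\emptyset=D_0\subseteq D_1\subseteq\cdots$, together with, for each gap $\gamma$ of $E\cup x_{D_s}$, a node $w_\gamma$ which is $1$-adjacent to $D_s$ and satisfies $J_{w_\gamma}\subseteq\gamma$. For $D_0$ we use the roots. To put a point in a gap~$\gamma$, take three descendants $w^-,w^0,w^+$ of $w_\gamma$ whose intervals are disjoint and appear in this order. Consider the leftmost paths $p$ through $w^-$, through $w^+$, and through $w_{\gamma'}$ for each other gap~$\gamma'$. By the claim, infinitely many descendants $u$ of $w^0$ lie outside all the corresponding~$R_p$. Add one of them to~$D_s$. Deep enough nodes on these paths serve for the gaps of $E\cup x_{D_{s+1}}$.

By attending to every gap in turn, we obtain a set $Y'=\bigcup_sx_{D_s}$ in $\Scal$ which meets each gap of $E$ in order type~$\eta$. Every subset of a $D_s$ satisfies the adjacency clause of~(W1). As there is no $t$-witness, $(E,Y')$ satisfies~(ii).
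\end{proof}

In both alternatives, $(E',Y')$ forces $(b,e')$. The lemma also lets us put a point in a given gap $\gamma$ of~$E$. Indeed, let $\Phi_{e'}^{G\oplus Z}$ halt exactly when it finds an element of $G$ in~$\gamma$. Singletons are $1$-homogeneous, so (ii) fails, and $E'$ meets~$\gamma$ by~(i). Starting from $(\emptyset,X)$, we can thus build a descending sequence of $1$-conditions which forces every requirement and eventually fills every gap. The union $G$ of the finite parts is the desired solution. This completes the proof of Theorem~\ref{thm:two}.
\end{proof}

We apply the theorem to a simplified form of Patey's notion of fairness~\cite{Pat}.

\begin{definition}[Fairness]
Fix $N\in\omega$ and $A\colon2^{<\omega}\to2$. A \emph{row} is a set of $N$ pairwise incomparable strings. For a row~$R$, let $\Ical_R$ be the set of pairs $(t,s)$ for which there are $\sigma_0,\sigma_1\in R$ such that $A(\tau)=i$ whenever $\tau\succeq\sigma_i$ and $t\leq|\tau|\leq s$. A set is \emph{$m$-fair} for $(N,A)$ if it preserves $\Ical_{R_1}\cap\dots\cap\Ical_{R_m}$ for all rows $R_1,\dots,R_m$, not necessarily distinct.
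\end{definition}

\begin{lemma}\label{lem:fair}
For every $m\geq1$ there are $A$ and a computable instance $f$ of $\tto^2_2$ such that $\emptyset$ is $m$-fair for $(2m,A)$, and no set which is $1$-fair for $(2m,A)$ computes a solution to~$f$.
\end{lemma}
\begin{proof}
From $m$ rows of size $2m$ one can select two strings per row so that all $2m$ selected strings are pairwise incomparable, as in~\cite{CGM}. Indeed, among the rows still needing a string, select a longest remaining string, and delete its prefixes (itself included) from all rows. Each step deletes at most one string from each row, so no row is exhausted too early.

We define $A$ by finite extensions with oracle~$\emptyset'$, devoting one stage to each $m$-tuple of rows and index~$e$. Suppose that $A$ is defined exactly on the strings shorter than~$t$. Let $s=\max(t,\Phi_e(t))$ if $\Phi_e(t)$ converges, and $s=t$ otherwise. Select $\sigma_0,\sigma_1$ in each row as above. Color the strings with length in $[t,s]$ so that the extensions of each $\sigma_i$ have color~$i$. This makes $\emptyset$ $m$-fair.

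Let $(A_s)$ be a computable approximation to~$A$, and put $f(\sigma,\tau)=A_{|\tau|}(\sigma)$ for $\sigma\prec\tau$. Then $A$ is constant on any solution $S$ to~$f$. Choose a row $R\subseteq S$, and let $h\leq_TS$ be such that every element of $R$ has an extension in $S$ with length in $[t,h(t)]$. Then $(t,h(t))\notin\Ical_R$ for all~$t$, so no $1$-fair set computes~$S$.
\end{proof}

By Theorem~\ref{thm:two}, if $Z$ is $2m$-fair, then every $Z$-computable instance of $\er$ has a solution $G$ with $G\oplus Z$ $m$-fair. The same holds for weak K\"onig's lemma, by the hyperimmune-free basis theorem. So no fixed number of applications of these principles solves every instance of~$\tto^2_2$. The passage from this to unprovability is the compactness phenomenon of Dzhafarov, Hirschfeldt and Reitzes~\cite{DHR}. We give the argument in our case.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
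Let $\mathcal N$ be a countable model of the complete theory of $(\omega,\mathcal P(\omega))$ containing a nonstandard number~$k$. The results of this section are sentences of second-order arithmetic, so they hold in~$\mathcal N$. Apply Lemma~\ref{lem:fair} in $\mathcal N$ with $m=2^k$, obtaining $A$ and~$f$. Computability and fairness for $(2^{k+1},A)$ are from now on meant in the sense of~$\mathcal N$.

By external recursion on $s\in\omega$, choose sets $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$ in $\mathcal N$ such that $Z_s$ is $2^{k-s}$-fair. Each step can solve one instance of $\er$ or of weak K\"onig's lemma. Since $\mathcal N$ is countable, we can arrange that every such instance computable from some $Z_s$ is eventually solved.

Let $\mathcal M$ have the first-order part of~$\mathcal N$, and as sets those computable from some~$Z_s$. It satisfies $\Delta^0_1$-comprehension, weak K\"onig's lemma and~$\er$. It inherits from $\mathcal N$ all true $\Pi^1_1$ sentences, including arithmetical induction. Every $Z_s$ is $1$-fair, so $f$ has no solution in~$\mathcal M$.
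\end{proof}

\section{Discussion and questions}

The two separations locate the strength of the statements in different places. The tree theorem demands branching in both colors, whereas $\er$ demands it in only one. This is what makes two requirements enough in Theorem~\ref{thm:two}. In the other direction, a pair of rationals carries three lengths, namely $|x\wedge y|$, $|x|$ and~$|y|$, while a pair of comparable strings or a level pair carries only two. Lemma~\ref{lem:instance} uses all three.

Each application of $\er$ halves the fairness parameter, which is why the last proof starts from a nonstandard value.

\begin{question}
Is every $\omega$-model of $\rca+\er$ a model of~$\tto^2_2$?
\end{question}

The coloring of Lemma~\ref{lem:instance} can be defined from any $\Delta^0_2$ function~$g$. From a solution one can enumerate, uniformly in~$n$, a set of at most $2^n$ numbers containing~$g(n)$. Only this consequence of $\er$ was used in Theorem~\ref{thm:main}, and it may account for the whole difference.

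\begin{question}
Over $\omega$-models, does $\er$ follow from $\mtt$ together with the existence of such traces for all functions that are $\Delta^0_2$ in a set of the model?
\end{question}

\end{document}
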